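# Exact scaling relations and three-flavor bounds for neutrino masses in asymptotically safe gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

Majorana neutrino masses can come from the Weinberg operator or from heavy singlets. In asymptotically safe gravity, the first option has been excluded within a leading-order truncation, and the second has been bounded for one generation with an assumed light mass. We go beyond both restrictions. First, we show that at a maximally symmetric fixed point with a discrete scaling spectrum, the Weinberg and Yukawa critical exponents obey $\theta_\zeta=\theta_y-1-\eta_H/2$, where $\eta_H$ is the Higgs anomalous dimension. This relation is exact. It reproduces the known leading-order result. Combined with the published next-to-leading-order value of $\theta_y$, it makes the Weinberg operator *relevant*, so that the existing no-go argument fails if that value stands. Second, we bound the type-I Seesaw scale at one loop for arbitrary mixing and any number of singlets, using only measured mass splittings. For leading-order gravitational input, the two lightest singlets lie below $2.1\times10^{14}$ GeV and $1.3\times10^{15}$ GeV. Third, we show without truncation that the Majorana mass is a free parameter whenever the Yukawa couplings are.

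## I. Introduction

At least two neutrinos are massive. Oscillation data require the heaviest mass to exceed $49$ meV and the second heaviest to exceed $8.6$ meV [1]. The Standard Model (SM) can describe these masses through the Weinberg operator [2], which may in turn arise from right-handed neutrinos in the Seesaw mechanism [3].

De Brito, Eichhorn, Pereira and Yamada [4] confronted these mechanisms with asymptotically safe gravity. In an Einstein-Hilbert truncation, they found that the Weinberg coupling is irrelevant at a fixed point where it vanishes. They concluded that it is zero at all scales. They also bounded the Seesaw scale by $6\times10^{13}$ GeV, for a single generation with a light mass of $0.1$ eV.

Both results leave an important point open. The first assumes that higher-order interactions change critical exponents only slightly, but such interactions have since been found to shift the Yukawa exponent by more than two units [5]. The second neglects mixing, and it disappears when the assumed light mass goes to zero. Here we derive results that do not have these limitations.

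## II. Background on scaling exponents and Seesaw bounds

Gravity-matter systems admit a fixed point that keeps the global symmetries of the matter kinetic terms [6]; see [7] for a review and [8] for a recent study with Weyl fermions. Gravity induces derivative and four-fermion interactions there, while the SM couplings vanish. Nonzero Yukawa couplings can emerge from it if their exponent $\theta_y$ is positive. Reference [4] uses the leading-order value $\theta_y=7\times10^{-3}$. De Brito, Reichert and Schiffer [5] obtain $\theta_y=2.2^{+1.3}_{-1.0}$ for SM matter at next-to-leading order (NLO). To our knowledge, the Weinberg operator has not been treated at that order.

The closest precedent for our first result concerns scalar potentials. Narain, Percacci and Rahmede found block-triangular stability matrices with equally spaced exponents in scalar-tensor truncations [9]. Reference [10] found a common gravitational anomalous dimension for all terms of the Higgs potential. We trace this pattern to shift symmetry and establish it for fermion bilinears in the untruncated theory.

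Upper bounds on Yukawa couplings in asymptotic safety go back to [6,11], and neutrino sectors were studied in [12–14]. References [15] include lepton mixing and constrain the light masses. Without gravity, Seesaw bounds follow from unitarity [16] and from the absence of Landau poles [17].

We address three questions. What decides the fate of the Weinberg operator beyond truncations? How heavy can right-handed neutrinos be, given only oscillation data? Is the Majorana mass always a free parameter?

## III. Methodology

We start from the Wetterich equation [18],

$$
k\partial_k\Gamma_k=\tfrac12\,\mathrm{STr}\big[\mathcal G_k\,k\partial_k\mathcal R_k\big],\qquad \mathcal G_k=\big(\Gamma_k^{(2)}+\mathcal R_k\big)^{-1}. \tag{1}
$$

Besides the metric and gauge fields, the theory contains the four real components $\phi_a$ of the Higgs doublet $H$ and $N_W$ left-handed Weyl fermions $\psi_i$. Right-handed neutrinos may be among them, as conjugate fields. We make two assumptions about the fixed point $\Gamma_*$.

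**(A1)** It is maximally symmetric. The gauge couplings vanish, and $\Gamma_*$ is invariant under constant shifts of the $\phi_a$, under $O(4)$, under $U(N_W)$ and under global gauge transformations. The regulator respects these symmetries and does not depend on the matter fields.

The gravitational action, the induced interactions and the gauge fixing are otherwise arbitrary. The fixed points with vanishing SM couplings in [4,5] are approximations to one of this type.

Majorana masses, Yukawa terms and the Weinberg operator all have charge two under the overall phase in $U(N_W)$. Let $\mathcal V_p$ be the space of quasi-local, background-covariant perturbations of charge two that are polynomials of degree at most $p$ in a constant shift of $\phi$. They may contain arbitrary derivatives, curvatures and further fields. Hermitian conjugates are understood.

Such perturbations do not change the wave-function factors or the regulator at linear order, since these are neutral. In dimensionless, renormalized fields, Eq. (1) therefore linearizes to $k\partial_kO=\mathcal S\,O$, with

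$$
\mathcal S\,O=-\tfrac12\,\mathrm{STr}\big[\mathcal G_*\,(k\partial_k\mathcal R)\,\mathcal G_*\,O^{(2)}\big]+\Delta\,\mathcal N O+\mathcal K O . \tag{2}
$$

Here $\mathcal N=\int\phi_a\,\delta/\delta\phi_a$ counts scalars, and $\mathcal K$ rescales the coordinates and all other fields. The scaling dimension of the Higgs field is

$$
\Delta=1+\eta_H/2,\qquad \eta_H=-k\partial_k\ln Z_H .
$$

**(A2)** The spectrum is discrete. Precisely, for each $p$ and $\theta$, the space $\mathcal V_p$ is the direct sum of the kernel and the image of $(\mathcal S+\theta)^N$ for large $N$.

This holds when the critical exponents are isolated eigenvalues of finite multiplicity, and it is automatic in finite truncations.

Let $\mathcal E_\theta$ be the generalized eigenspace with exponent $\theta$, formed by these kernels for all $p$. We say that $\theta$ *contributes* to a coupling if the coupling is nonzero on some element of $\mathcal E_\theta$. The critical exponent of a coupling is the largest real part among the contributing values. The coupling is relevant if this number is positive.

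## IV. An exact critical exponent for the Weinberg operator

Let $\zeta_{\alpha\beta}/k$ be the coupling of $(L_\alpha H)(L_\beta H)$, and let $M$ be the Majorana mass matrix of the singlets.

**Result 1.** *Assume (A1) and (A2). Consider any gauge-invariant, non-derivative operator with two left-handed fermions and $l$ Higgs fields. The exponents that contribute to its coupling are exactly those that contribute to the Yukawa couplings, shifted by $-(l-1)\Delta$. In particular,*

$$
\boxed{\ \theta_\zeta=\theta_y-\Delta,\qquad \theta_{M}=\theta_y+\Delta\ } \tag{3}
$$

The derivation has four steps.

*Step 1: removing a scalar.* Let $D_a=\int\delta/\delta\phi_a(x)$ generate constant shifts. By (A1), the full field-dependent propagator $\mathcal G_*$ is shift invariant. Hence $D_a$ commutes with the trace term in Eq. (2). It also commutes with $\mathcal K$, whereas $D_a\mathcal N=(\mathcal N+1)D_a$. For any homogeneous polynomial $P$ of degree $l$, this gives

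$$
P(D)\,\mathcal S=(\mathcal S+l\Delta)\,P(D). \tag{4}
$$

It follows that $\mathcal S$ preserves each $\mathcal V_p$, and that $P(D)$ maps $\mathcal E_{\theta-l\Delta}$ into $\mathcal E_\theta$.

*Step 2: adding a scalar.* Define

$$
X_a=\frac12\int d^4x\;\phi_a(x)\sum_i\left(\psi_i\frac{\delta}{\delta\psi_i}-\bar\psi_i\frac{\delta}{\delta\bar\psi_i}\right)\!(x).
$$

These operators generate local phase rotations with parameter $\phi_a/2$. They commute with each other and preserve covariance, quasi-locality and charge. The commutator $[D_a,X_b]$ equals $\delta_{ab}$ times half the charge. On our perturbations, therefore,

$$
[D_a,X_b]=\delta_{ab}. \tag{5}
$$

In multi-index notation, set $\pi=\sum_\beta(-X)^\beta D^\beta/\beta!$, which is a finite sum on $\mathcal V_p$. Equation (5) gives $D_a\pi=0$, and the binomial theorem gives

$$
O=\sum_\alpha\frac{X^\alpha}{\alpha!}\,\pi D^\alpha O .
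$$

Thus every $O\in\mathcal V_p$ is a sum of terms $f(X)O_0$, where $O_0$ is shift invariant and $f$ is a polynomial of degree at most $p$. On such a term, $P(D)$ acts as the differential operator $P(\partial)$ on $f$.

For $P\neq0$, the operator $P(\partial)$ maps the homogeneous polynomials of degree $q+l$ onto those of degree $q$. Indeed, its adjoint in the inner product $\langle f,g\rangle=\bar f(\partial)g|_0$ is multiplication by $\bar P$, which is injective. Hence $P(D)$ maps $\mathcal V_{p+l}$ onto $\mathcal V_p$.

*Step 3: eigenspaces.* Take $O\in\mathcal E_\theta\cap\mathcal V_p$. By Step 2, $O=P(D)O'$ for some $O'\in\mathcal V_{p+l}$. By (A2),

$$
O'=W+(\mathcal S+\theta-l\Delta)^NU,\qquad W\in\mathcal E_{\theta-l\Delta}.
$$

Equation (4) then gives $O-P(D)W=(\mathcal S+\theta)^NP(D)U$. For large $N$, the left side lies in the kernel of $(\mathcal S+\theta)^N$ and the right side lies in its image. Both must vanish. Hence $P(D)$ maps $\mathcal E_{\theta-l\Delta}$ *onto* $\mathcal E_\theta$.

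*Step 4: couplings.* For constant fields in flat space, the two-fermion part of $O$ is $\sum_{i\le j}F^{ij}(\phi)\,\psi_i\psi_j$. Set $c^{ij}(O)=F^{ij}(0)$. The $c^{ij}$ span an irreducible representation of $U(N_W)$, and $\mathcal E_\theta$ is invariant under this group. So either all $c^{ij}$ vanish on $\mathcal E_\theta$, or none does. Let $\Sigma$ be the set of $\theta$ for which none does.

The coupling of an operator with $l$ Higgs fields is a gauge-invariant functional

$$
c(O)=\sum_{i\le j}c^{ij}\big(P_{ij}(D)\,O\big),
$$

where the $P_{ij}$ are homogeneous of degree $l$ and not all zero. If $\theta\notin\Sigma$, then $c$ vanishes on $\mathcal E_{\theta-l\Delta}$ by Step 1.

If $\theta\in\Sigma$, choose a pair with $P_{ij}\neq0$. Step 3 provides $W\in\mathcal E_{\theta-l\Delta}$ with $c^{ij}(P_{ij}(D)W)\neq0$. Project $W$ onto the charges of $\psi_i\psi_j$ under the diagonal subgroup of $U(N_W)$. This removes all other terms of $c$, so that $c(W)\neq0$. Averaging over global gauge transformations then makes $W$ invariant without changing $c(W)$.

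The exponents contributing to $c$ are therefore exactly $\Sigma-l\Delta$. Comparison with $l=1$ proves Result 1. ∎

Step 4 applies to every nonzero linear combination of the $\zeta_{\alpha\beta}$. We conclude that *for $\theta_y<\Delta$ no relevant direction has a Weinberg component, while for $\theta_y>\Delta$ all six complex entries of $\zeta_{\alpha\beta}$ are free parameters.*[^1]

We first test Eq. (3) at leading order. With $G$ and $\Lambda$ the dimensionless Newton coupling and cosmological constant, Ref. [4] uses

$$
\theta_y=f_y=-G\,\frac{96-235\Lambda+103\Lambda^2+56\Lambda^3}{12\pi(3-10\Lambda+8\Lambda^2)^2}.
$$

In the same scheme, Appendix A gives

$$
\eta_H=\frac{G\,(3-2\Lambda)}{3\pi(3-4\Lambda)^2}. \tag{6}
$$

Equation (3) then yields

$$
\theta_\zeta=-1-G\,\frac{102-263\Lambda+143\Lambda^2+40\Lambda^3}{12\pi(3-10\Lambda+8\Lambda^2)^2}. \tag{7}
$$

At $\Lambda=0$, this is $-1-17G/(18\pi)$. It agrees with the beta function in Eq. (2) of [4], whose coefficient $17/(18\pi)$ we have obtained without evaluating any diagram with a Weinberg vertex. At the fixed point $(G,\Lambda)=(4.6,-6.8)$ of [4], we find $\theta_\zeta=-0.997$.

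At NLO the conclusion changes. The fixed point of [5] is shift symmetric, and its Yukawa exponent implies

$$
\theta_\zeta=1.2^{+1.3}_{-1.0}-\frac{\eta_H}{2}. \tag{8}
$$

That fixed point lies outside the region in which [5] finds an anomalous dimension above two. This information alone gives $\theta_\zeta>0.2$ for the central value. The whole error band is positive if $\eta_H<0.4$. As a rough guide, Eq. (6) gives $\eta_H\approx0.01$ at the values $(G,\Lambda)=(0.17,0.23)$ of [5]. *If the NLO Yukawa exponent is correct, the Weinberg operator is relevant, and asymptotic safety does not predict $\zeta=0$.*

The same reasoning gives the exponent $\theta_y-2\Delta$ for the dimension-six operators $(H^\dagger H)\bar LHe_R$ and their quark analogs. At NLO these are marginal within the errors, for small $\eta_H$.

A relevant Weinberg operator does not by itself explain oscillations. It gives masses $\zeta v^2/M_{\rm Pl}\approx5\times10^{-6}\,\zeta$ eV, with $v=246$ GeV, so the data would require $\zeta(M_{\rm Pl})\sim10^4$. Tree-level unitarity would then fail near $10^{16}$ GeV [16]. New fields therefore remain necessary if the theory is weakly coupled below the Planck scale. For $\theta_y>\Delta$, however, this conclusion rests on weak coupling and no longer follows from the fixed point.

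## V. How heavy can right-handed neutrinos be with three generations?

We now add $n$ singlets with a $3\times n$ Yukawa matrix $Y_\nu$ and Majorana masses $M_1\le\dots\le M_n$. At a matching scale $\mu$, the light mass matrix is

$$
m_\nu=-\frac{v^2}{2}\,Y_\nu M^{-1}Y_\nu^T ,
$$

with singular values $m_{(1)}\ge m_{(2)}\ge m_{(3)}$.

This section is not truncation independent. As in [4], we use one-loop matter beta functions [19] with a universal gravitational term. Let a prime denote $d/d\tau$, where $\tau=\ln(k/\mu)/16\pi^2$. For $H_f=Y_fY_f^\dagger$,

$$
H_f'=3H_f^2-\tfrac32\{H_{\tilde f},H_f\}+2(T-\gamma_f)H_f . \tag{9}
$$

Here $\tilde f$ is the weak partner of $f\in\{u,d,\nu,e\}$, and $T=\mathrm{Tr}(3H_u+3H_d+H_\nu+H_e)$. Moreover,

$$
\gamma_\nu=\tfrac34g_Y^2+\tfrac94g_2^2+16\pi^2f_y(k),\qquad \gamma_e=\gamma_\nu+3g_Y^2,
$$

$$
\gamma_u=\gamma_\nu+\tfrac23g_Y^2+8g_3^2,\qquad \gamma_d=\gamma_u-g_Y^2 .
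$$

The function $f_y(k)$ switches on near $M_{\rm Pl}$ and may have any profile.

Let $x_1\ge x_2\ge x_3$ be the eigenvalues of $H_\nu$. Let $u$ and $e$ be the largest eigenvalues of $H_u$ and $H_e$. A superscript $0$ marks values at $\mu$. For an interval $0\le\tau<\tau_{\max}\le\infty$, define

$$
w_f(\tau)=\exp\!\Big(\!-2\!\int_0^\tau\!\gamma_f\Big),\quad I=\int_0^{\tau_{\max}}\!\!w_\nu\,d\tau,\quad \rho=\inf_\tau\frac{w_u}{w_\nu},\quad b=\Big(1-\frac{2e^0}{x_1^0}\Big)^{1/6}.
$$

Finally, with $s_0=1/(3\max\{x_1,a\})$, set

$$
J(x;a)=\int_0^{s_0}\Pi(s)\,ds,\qquad \Pi(s)=(1-3as)^2\prod_{i=1}^3(1-3x_is)^{2/3}. \tag{10}
$$

The function $J$ decreases in each of its arguments.

**Result 2.** *Let $e^0<x_1^0/2$. If the flow has no Landau pole on the interval, then for any mixing matrices*

$$
J(x^0;\rho u^0)\ge b\,I. \tag{11}
$$

*Conversely, if $Y_e=Y_d=0$ and $Y_u$ has rank at most one, then $J(x^0;u^0)>I$ excludes a pole. The Yukawa couplings are then asymptotically free if $w_\nu\to0$.*

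Every UV-complete trajectory obeys Eq. (11) with $\tau_{\max}=\infty$, whichever fixed point it starts from. Under the conditions of the converse, the two criteria coincide if either the top Yukawa coupling or the gauge couplings are neglected. The derivation extends the familiar integration of a single Yukawa equation [20].

*Step 1: eigenvalues.* Ordered eigenvalues are locally Lipschitz. Almost everywhere, their derivative is the expectation value of $H_f'$ in a corresponding eigenvector. Equation (9) thus gives

$$
x_i'\ge x_i\,(3x_i-3e+2T-2\gamma_\nu),\qquad e'\le e\,(3e+2T-2\gamma_e). \tag{12}
$$

Put $\sigma=2\sum_jx_j+6u$. Since $2T\ge\sigma+2e+6\,\mathrm{Tr}H_d$, we also have

$$
x_i'\ge x_i\,(3x_i+\sigma-e-2\gamma_\nu),\qquad u'\ge u\,(3u+\sigma-2\gamma_u). \tag{13}
$$

*Step 2: charged leptons.* The term $-e$ could in principle delay a pole over a long trans-Planckian range. However, by Eq. (12) and $\gamma_e\ge\gamma_\nu$, the ratio $z=e/x_1$ obeys $z'\le-3e(1-2z)$. It starts below $1/2$, so it never increases. Hence $e\le\frac16[\ln(1-2z)]'$, and integration gives

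$$
B(\tau)\equiv\exp\Big(\!-\!\int_0^\tau\! e\Big)\in[b,1].
$$

*Step 3: integration.* Define

$$
A=\exp\!\int_0^\tau\!\sigma,\qquad s=\int_0^\tau\! ABw_\nu,\qquad s_u=\int_0^\tau\! Aw_u\ \ge\ \rho s .
$$

The first inequality in Eq. (13) says that $(s'/x_i)'\le-3s'$ for each nonzero $x_i$. Therefore $3x_i^0s<1$ and

$$
x_i\ge\frac{x_i^0\,s'}{1-3x_i^0s},\qquad \int_0^\tau x_i\ge-\tfrac13\ln(1-3x_i^0s).
$$

The same holds for $u$ with $s_u$ in place of $s$. Inserting these estimates into $A$ gives $s<s_0$ and $A\ge1/\Pi(s)$, with $x=x^0$ and $a=\rho u^0$. Thus $\Pi(s)\,s'\ge b\,w_\nu$. Integration over the interval proves Eq. (11).

For the converse, the inequalities in Eq. (13) are equalities, $B=1$ and $s_u\le s$. Hence $A\le1/\Pi(s)$ with $a=u^0$, and $\int_0^s\Pi\le I<J$. So $s$ stays away from $s_0$, the factor $A$ is bounded, and $x_i$ and $u$ are $O(w_\nu)$. ∎

We next translate this condition into masses. Set $m_{(i)}=0$ for $i>3$.

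**Result 3.** *Under the hypotheses of Eq. (11), for each $j\le\min(3,n)$,*

$$
J(\xi;\rho u^0)\ge b\,I,\qquad \xi_i=\frac{2M_j\,m_{(i+j-1)}}{v^2}. \tag{14}
$$

*In particular, if $m_{(j)}>0$,*

$$
\boxed{\ M_j\le\frac{v^2}{6\,b\,I\,m_{(j)}}\int_0^1dz\prod_{i=j}^{3}\Big(1-z\,\frac{m_{(i)}}{m_{(j)}}\Big)^{2/3}\ } \tag{15}
$$

*Equation (14) is optimal, for every lepton mixing matrix, whenever the two criteria of Result 2 coincide.*

To see this, diagonalize $M$. The $j-1$ lightest singlets contribute a matrix of rank at most $j-1$ to $m_\nu$. By Weyl's inequality [21], the $i$-th singular value of the remainder is at least $m_{(i+j-1)}$. By Hölder's inequality for Schatten norms [21], the $p$-norm of the remainder is at most $v^2\|Y_\nu\|_{2p}^2/(2M_j)$. Therefore

$$
\sum_i\xi_i^{\,p}\le\sum_i(x_i^0)^p\quad\text{for all }p\ge1,\qquad \xi_1\le x_1^0 .
$$

Expanding the logarithm gives $\prod_i(1-3x_i^0s)\le\prod_i(1-3\xi_is)$ for $0\le s<s_0$. Hence $J(x^0;a)\le J(\xi;a)$, which proves Eq. (14). Lowering $a$ to zero gives Eq. (15).

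For optimality, take $Y_\nu=U\,\mathrm{diag}\big(\sqrt{2M_im_{(i)}}/v\big)$ with any unitary $U$, and decouple any further singlets. Choose $M_j=\dots=M_{\min(3,n)}$, and make the lighter masses much smaller. Then $x^0\to\xi$, and the converse in Result 2 applies. ∎

For one generation, no gauge couplings and $\mu=M_{\rm Pl}$, we have $I=1/(32\pi^2f_y)$. Equation (15) then reduces to the bound of [4], with $y_\nu^2\le32\pi^2f_y/5$. With two or three equal light masses, it is stronger by a factor $5/7$ or $5/9$.

The bounds on $M_1$ and $M_2$ are weakest when the lightest neutrino is massless, and they remain finite there. We evaluate Eq. (14) in that limit for $f_y=7\times10^{-3}$, including the top quark and the gauge couplings (Appendix B):

| Ordering | Upper bound on $M_1$ | Upper bound on $M_2$ |
|---|---|---|
| normal | $2.1\times10^{14}$ GeV | $1.3\times10^{15}$ GeV |
| inverted | $1.6\times10^{14}$ GeV | $2.3\times10^{14}$ GeV |

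These entries use the low-energy light masses and are therefore conservative. SM running raises the light masses at $\mu$ by a factor of about $1.3$ [19], which lowers the bounds by the same factor. *At least two right-handed neutrinos lie far below the Planck scale, whatever the mixing and the lightest neutrino mass.*

The number quoted in [4] is smaller than these. It assumes a light mass of $0.1$ eV and uses a larger top Yukawa coupling, whereas the table needs no assumed mass.

Equation (3) also links this bound to the Weinberg operator. For $\theta_y>\Delta\approx1$, the one-loop limit $y_\nu^2\le32\pi^2\theta_y/5$ exceeds $60$ and lies outside perturbation theory. A perturbative Seesaw bound from gravity and a relevant Weinberg operator thus exclude each other.

For large $\theta_y$, we can still apply Eq. (15) with $\tau_{\max}$ at the Planck scale. This gives $M_1\lesssim2.2\times10^{15}$ GeV for either ordering, in line with earlier triviality estimates [17]. A Planckian Weinberg term with $\|\zeta\|\lesssim1$ moves each $m_{(i)}$ by only about $10^{-5}$ eV or less, so it does not affect this limit.

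## VI. Is the Majorana mass always a free parameter?

Within truncations, Majorana masses have been found to be relevant [4,22]. This underlies the Pseudo-Dirac scenario of [4,14]. Result 1 makes the statement general.

Suppose that $\theta_y>0$. The operators $(H^\dagger H)^q\bar LHe_R$ have exponents $\theta_y-2q\Delta$. For $\Delta\le0$, all of them would be relevant, and the theory would have infinitely many free parameters. A predictive fixed point therefore has $\Delta>0$, and Eq. (3) gives

$$
\theta_M>\theta_y>0 .
$$

Every entry of $M$ is then a free parameter. No extension of the truncation can make such a fixed point predict Dirac neutrinos, and the small Majorana masses of the Pseudo-Dirac case are always available. For $\theta_y>\Delta$, setting $M=0$ no longer suffices to obtain Dirac neutrinos, because $\zeta$ must be set to zero as well.

## VII. Conclusions

Our first result is the exact relation $\theta_\zeta=\theta_y-\Delta$. It replaces the near-perturbativity assumption of [4] by the sharp criterion $\theta_y<\Delta$, and it shows that the Weinberg operator needs no separate calculation at any order. The criterion holds at leading order and is violated by the NLO result of [5]. We have not determined the true value of $\theta_y$, so which case is realized remains open.

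Our second result is a closed-form Seesaw bound for three generations and any number of singlets. It constrains two heavy masses from the measured splittings alone.

Our third result is that the Majorana mass is relevant at any predictive, maximally symmetric fixed point with relevant Yukawa couplings.

Together, these results make the neutrino sector depend on the Yukawa exponent. If it is small and positive, the Weinberg operator is irrelevant and gravity bounds the Seesaw scale. If it exceeds $\Delta$, the Weinberg couplings become free and only the weaker sub-Planckian bound remains.

## Appendix

### A. The Higgs anomalous dimension at leading order

We use the scheme of [4]: a linear metric split, Landau-DeWitt gauge $\alpha=\beta=0$ and the Litim cutoff. Anomalous dimensions inside loops are neglected. Only the transverse-traceless mode and the trace $h$ propagate. With $G_N=G/k^2$, the trace propagator is $-256\pi G_N/(3q^2-4\Lambda k^2)$ [6].

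The transverse-traceless mode does not contribute at order $p^2$ in the external momentum. Its exchange vertex is $h^{\rm TT}_{\mu\nu}p^\mu p^\nu$, which enters at order $p^4$. Its tadpole vertex contains $h^{\mu\rho}h_\rho{}^\nu-\frac14\delta^{\mu\nu}h_{\rho\sigma}h^{\rho\sigma}$, which averages to zero.

For the trace mode, $\sqrt g\,g^{\mu\nu}=(1+h/4)\delta^{\mu\nu}$ exactly. There is thus only an exchange diagram, with vertex $\frac14\,p\cdot(p+q)$. With $P_k=q^2+R_k(q^2)$, angular averaging gives

$$
\eta_H=-4\pi G_N\,\tilde\partial_t\int\frac{d^4q}{(2\pi)^4}\,\frac{q^2}{P_k\,(3P_k-4\Lambda k^2)}=\frac{G}{6\pi}\left[\frac1{3-4\Lambda}+\frac3{(3-4\Lambda)^2}\right].
$$

Here $\tilde\partial_t$ acts only on $P_k$, with $\tilde\partial_tP_k=2k^2$ for $q^2<k^2$ and zero otherwise. This is Eq. (6).

### B. Input for the Seesaw bounds

At $M_{\rm Pl}=1.22\times10^{19}$ GeV, we take the SM values $(g_Y^2,g_2^2,g_3^2)=(0.227,0.256,0.237)$ and $y_t=0.3825$ [23]. One-loop SM running to $\mu=10^{14}$ GeV covers $\tau=0.0742$ and gives $u^0=0.206$.

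Gravity is switched on sharply at $M_{\rm Pl}$. For the gravitational term $-f_gg_i$ in the gauge beta functions, we take $f_g=0.05$, the size given by the leading-order expression of [11] at the fixed point of [4]. A larger $f_g$ strengthens the bounds.

With $b_i=(41/6,-19/6,-7)$, the integrals $\int g_i^2\,d\tau$ are:

- below $M_{\rm Pl}$: $\ln[g_i^2(M_{\rm Pl})/g_i^2(\mu)]/(2b_i)=(0.0152,\,0.0202,\,0.0202)$;
- above $M_{\rm Pl}$: $-\ln[1-b_ig_i^2(M_{\rm Pl})/(16\pi^2f_g)]/(2b_i)=(0.0160,\,0.0154,\,0.0137)$.

It follows that $\rho u^0=e^{-0.584}\,u^0=0.115$ and

$$
I\ge0.070+\frac{e^{-0.207}}{32\pi^2f_y}>0.437 .
$$

Near the bounds, $x_1^0\ge\xi_1>0.2$ and $e^0\approx10^{-4}$, so $1-b<10^{-3}$.

Write $r=0.115/\xi$. The integrals in Eq. (10) reduce to Euler beta functions:

$$
3\xi\,J(\xi,0,0)=\tfrac35-\tfrac9{20}r+\tfrac{27}{220}r^2,\qquad 3\xi\,J(\xi,\xi,0)=\tfrac37-\tfrac9{35}r+\tfrac{27}{455}r^2,
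$$

$$
3\xi\,J(\xi,0.172\,\xi,0)\le0.5742-0.4218\,r+0.1137\,r^2 .
$$

The last line uses $(1-y)^{2/3}\le1-2y/3$. In these three cases, Eq. (14) is violated at $\xi=0.36$, $0.25$ and $0.34$, respectively.

The minimal light masses [1] are $(50.1,\,8.65)$ meV for normal ordering. For inverted ordering, both exceed $49.1$ meV. Rounding $M=\xi v^2/2m$ upward gives the table.

For the sub-Planckian bound, we take $\mu=2\times10^{15}$ GeV. Then $\gamma_\nu<0.78$ and $I\approx0.053$, which we insert into Eq. (15).

### C. Systematic uncertainties

Equation (3) has no truncation error under (A1) and (A2). It does not apply exactly at fixed points with nonzero gauge or Yukawa couplings, where shift symmetry is broken. If these couplings are weak, the corrections are of order $g_Y^2/16\pi^2$ and $y^2/16\pi^2$.

Equation (8) inherits the uncertainties of [5]. That work uses Dirac fermions, so reading its result as the SM Yukawa exponent relies on the $U(N_W)$ symmetry of the exact fixed point. Its strict second-order expansion, $\theta_y=-1.3\,G+44\,G^2\approx1.05$, lies at the threshold $\theta_y=\Delta$. The size of $\theta_y$ therefore matters here, and not only its sign.

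Results 2 and 3 are exact consequences of Eq. (9) and tree-level matching at one scale. We estimate the neglected threshold logarithms, of relative size $x_i\ln(M_j/\mu)/16\pi^2$, at up to about ten percent. The dominant uncertainty of the table is the value of $f_y$. In the sub-Planckian bound the couplings become large near the pole, so that number is only a one-loop estimate.

[^1]: To conclude that $\zeta$ vanishes at all scales for $\theta_y<\Delta$, one must also exclude relevant $(B-L)$-violating directions without a Weinberg component. This is implicit in [4] as well.
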